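# Stable rip cosmologies from ordinary matter in Born–Infeld-f(R) gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Born–Infeld gravity with a function $F(R)$ inside the determinant is studied with matter and without the conformal ansatz. For generic parameters, the Big Rip and Little Rip previously found in vacuum do not survive the addition of a fluid. Ordinary matter does produce rips once the Lagrangian is changed by a term that vanishes at large curvature. Three cases are analyzed. For a given $F$, the field equations determine the auxiliary metric function, and a single integral decides between a Big Rip and a Little Rip. For any given history with $H\to\infty$ and $\dot H$ bounded below by a positive constant, we construct an $F$ that reproduces it exactly at late times with dust. Finally, for every $w_{\rm eff}<-1$ we obtain a dust-driven Big Rip that is nonlinearly stable against perturbations without symmetry. Stable Little Rips are obtained with fluids obeying $0\le p<\rho/3$.

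## I. Introduction

General relativity has passed every direct test, but it predicts singularities and needs an extra source to explain the accelerated expansion. Two of the most violent futures of an expanding universe are the Big Rip [1] and the Little Rip [2]. In both, the scale factor $a$ and the Hubble parameter $H$ diverge, at a finite time in the first and at infinite time in the second. For a flat universe in general relativity they require phantom matter, with $\rho+p<0$. One may ask whether a modified theory can produce them from ordinary matter.

Born–Infeld gravity is a natural candidate. Deser and Gibbons [3] carried the determinantal action of nonlinear electrodynamics [4] over to gravity. Vollick [5] removed its ghosts by treating the connection as independent, and Bañados and Ferreira [6] introduced the matter coupling now in common use (see [7] for a review). Makarenko, Odintsov and Olmo [8] then added a function of the Ricci scalar, either beside the determinant or inside it.

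Rips were found in these theories through the conformal ansatz, in which the auxiliary metric is a function $u(t)$ times the spacetime metric. Suitable choices of $u(t)$ give essentially any expansion history [9]. Kibaroğlu and Elizalde [10] placed the function inside the determinant and obtained a Big Rip and a Little Rip from exponential forms of $u(t)$. The method has since been used in de Sitter, unimodular, anisotropic and black-hole settings [11–14]. In the rip solutions $u(t)$ is chosen by hand, and the ansatz allows no matter other than a cosmological constant [9]. With matter, the action of [10] has been studied for linear $F$ [15].

In the present paper we include matter and drop the ansatz. We first show that the rips of [10] are not predicted by initial data and are generically destroyed by matter. We then find Lagrangians for which rips are driven by ordinary matter, are determined by the field equations, and are nonlinearly stable.

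We rely on several earlier ideas. Palatini theories can be mapped to general relativity with a modified fluid [16,17], and dust acquires an effective pressure in them [18]. The stability of Einstein–Euler cosmologies with a positive cosmological constant is due to Rodnianski and Speck [19], Speck [20] and Oliynyk [21]. Phantom expansion with dust is also known in Palatini $f\propto R^{-m}$ gravity with $m>0$ [22]. There the auxiliary scale factor, proportional to $a^{-(m+3)/2m}$, collapses. In our solutions the auxiliary metric tends to de Sitter space, and this is the source of their stability.

Section II reduces the field equations with a perfect fluid and revisits the conformal case. Section III determines the auxiliary metric in three cases. Section IV contains our conclusions.

## II. Born–Infeld-f(R) gravity with matter

In units $8\pi G=1$, the action is

$$
S=\frac1\kappa\int d^4x\left[\sqrt{-|q_{\mu\nu}|}-\lambda\sqrt{-g}\right]+S_m,\qquad q_{\mu\nu}=g_{\mu\nu}+\kappa\left[\alpha R_{\mu\nu}+\beta F(R)g_{\mu\nu}\right].\tag{1}
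$$

Here $R_{\mu\nu}$ is the symmetrized Ricci tensor of an independent torsion-free connection $\Gamma$, $R=g^{\mu\nu}R_{\mu\nu}$, and matter couples only to $g$. We take $\kappa,\lambda,\alpha>0$ and $\beta\neq0$. It is convenient to replace $R$ and $F$ by

$$
z=\frac{\kappa\alpha R}{4},\qquad \phi(z)=1+z+\kappa\beta F(R).\tag{2}
$$

A prime denotes $d/dz$, and $\simeq$ means that a ratio tends to one. Let $\mathcal R$, $Q$ and $T$ be the matrices $R^\mu{}_\nu$, $q^\mu{}_\nu$ and $T^\mu{}_\nu$, with indices raised by $g$. The gravitational Lagrangian is $\frac12\sqrt{-g}\,L$, where

$$
L=\frac2\kappa(D-\lambda),\qquad D=\sqrt{\det Q},\qquad Q=(\phi-z)I+\kappa\alpha\mathcal R.\tag{3}
$$

Varying the metric and the connection gives the equations of [8,10], in the form

$$
\Sigma\mathcal R-\tfrac12LI=T,\qquad \nabla^\Gamma_\lambda\left(\sqrt{-g}\,\Sigma^{\mu\nu}\right)=0,\tag{4}
$$

$$
\Sigma=\frac{\partial L}{\partial\mathcal R}=\alpha D\left[Q^{-1}+\tfrac14(\phi'-1)(\operatorname{tr}Q^{-1})I\right].\tag{5}
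$$

Thus $\Gamma$ is the Levi-Civita connection of the auxiliary metric defined by $\sqrt{-u}\,u^{\mu\nu}=\sqrt{-g}\,\Sigma^{\mu\nu}$. We consider only solutions for which $\Sigma$ has positive eigenvalues, so that $u$ is Lorentzian and the effective Newton constant is positive.

### A. Perfect fluids

A barotropic fluid is described by its velocity $v^\mu$, particle density $n$ and enthalpy $h=d\rho/dn$, with $\rho+p=nh$. Suppose that $\mathcal R$ has an eigenvalue $r_0$ along $v$ and a triple eigenvalue $r_1$ orthogonal to it. This is automatic with Friedmann–Lemaître–Robertson–Walker (FLRW) symmetry, and we prove it in Sec. III C, where no symmetry is assumed.

Since $\operatorname{tr}Q=4\phi$, we can write

$$
Q=\phi\operatorname{diag}(1-3y,1+y,1+y,1+y),\qquad \kappa\alpha r_0=z-3\phi y,\qquad \kappa\alpha r_1=z+\phi y,\tag{6}
$$

where $\det Q>0$ requires $-1<y<1/3$. The conformal ansatz is $y=0$. With $s=\sqrt{(1+y)/(1-3y)}$, we have $D=\phi^2s(1-3y)(1+y)$, and the eigenvalues of $\Sigma$ are

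$$
\Sigma_0=\alpha\phi s\left[\phi'(1-2y)+3y\right],\qquad \Sigma_1=\alpha\phi s\left[\phi'(1-2y)-y\right].\tag{7}
$$

The metric equation reads $\Sigma_0r_0=L/2-\rho$ and $\Sigma_1r_1=L/2+p$. Its trace, and the difference of these two equations, are

$$
(\lambda+\Delta)\,G(y)=\lambda+\tfrac\kappa4(\rho-3p),\tag{8}
$$

$$
4\phi ys\left[\phi\phi'(1-2y)+2\phi y-z\right]=\kappa(\rho+p),\tag{9}
$$

where

$$
\Delta(z)=\phi^2-z\phi\phi'-\lambda,\qquad G(y)=(1-2y)s=\sqrt{1+\frac{4y^3}{1-3y}}.\tag{10}
$$

The function $G$ increases strictly from $0$ to $\infty$, and $G=1+2y^3+O(y^4)$.

The auxiliary metric is

$$
u_{\mu\nu}=-N^2v_\mu v_\nu+B^2(g_{\mu\nu}+v_\mu v_\nu),\qquad \Sigma_0=B^3/N,\qquad \Sigma_1=NB.\tag{11}
$$

For $y=0$, $N^2=B^2$ is the function $u(t)$ of [10]. Setting $W=NB^3$, we define an auxiliary fluid by

$$
\tilde v^\mu=\frac{v^\mu}N,\quad \tilde n=\frac n{B^3},\quad \tilde h=\frac hN,\quad \tilde\rho=\frac{L+\rho+3p}{2W},\quad \tilde p=\tilde n\tilde h-\tilde\rho.\tag{12}
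$$

The metric equation then becomes

$$
r_0=N^2\tilde r_0,\qquad r_1=B^2\tilde r_1,\qquad \tilde r_0=-\tfrac12(\tilde\rho+3\tilde p),\qquad \tilde r_1=\tfrac12(\tilde\rho-\tilde p).\tag{13}
$$

These are Einstein's equations for $u$ with the auxiliary fluid as source [17]. The fluid equations, $\partial_\mu(\sqrt{-g}\,nv^\mu)=0$ and $v^\mu\partial_{[\mu}(hv_{\nu]})=0$, keep their form, because $\sqrt{-u}\,\tilde n\tilde v^\mu=\sqrt{-g}\,nv^\mu$ and $\tilde h\tilde v_\mu=hv_\mu$.

We need one identity. Consider any one-parameter family of values obeying (11)–(13), so that $L=2(W\tilde r_1-p)$. Using $dp=n\,dh$, $\tilde r_0+\tilde r_1=-2\tilde p$ and $\tilde r_1-\tilde r_0=\tilde n\tilde h$, we find

$$
dL-\Sigma_0dr_0-3\Sigma_1dr_1=2W\left(d\tilde p+\tilde n\tilde h\,d\ln N\right)-2n\,dh=2W\left(\tilde h\,d\tilde n-d\tilde\rho\right).\tag{14}
$$

For solutions of the theory the left side vanishes by the chain rule. Hence $\tilde h=d\tilde\rho/d\tilde n$, and the auxiliary sound speed is given by $\tilde c_s^2=d\ln\tilde h/d\ln\tilde n$.

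For the flat metric $-dt^2+a^2d\vec x^{\,2}$, the auxiliary metric is $-N^2dt^2+b^2d\vec x^{\,2}$ with $b=Ba$, and

$$
\left(\frac{\dot b}b\right)^2=\frac{N^2\tilde\rho}3=\frac{L+\rho+3p}{6\Sigma_0}.\tag{15}
$$

When $\dot b\ne0$, the remaining Einstein equation follows from (15), $d\tilde\rho=\tilde h\,d\tilde n$ and $\tilde n\propto b^{-3}$.

### B. The conformal case

The function $F$ selected by the conformal ansatz in [8,10] is

$$
\phi^2=\lambda+\gamma z^2,\qquad \gamma>0,\tag{16}
$$

for which $\Delta\equiv0$. If $\rho=3p$, Eq. (8) forces $y=0$, and Eq. (9) then gives $\rho+p=0$. So there is no FLRW solution filled with radiation, and every vacuum FLRW solution is conformal.

In vacuum, Eq. (13) says that $u$ is an Einstein metric with cosmological constant $\Lambda=1/(\kappa\alpha^2\gamma)$. Conversely, for any such $u$ and any positive function $\omega$, the metric $g=u/\omega$ solves (4), with $\alpha\gamma z=\omega$. This is the familiar Weyl degeneracy of Palatini $R^2$ gravity [23,24]. Since $\omega$ can be changed to the future of any slice, initial data cannot predict a rip.

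Now let $p=w\rho$ with $\rho>0$, $|w|<1$ and $w\ne1/3$, and let $\gamma\notin\{1/3,1,3\}$. If $a\to\infty$, Eq. (8) gives $y\to0$ and $\rho\simeq8\lambda y^3/[\kappa(1-3w)]$. Equation (9) becomes

$$
(\gamma-1-2\gamma y)z+2\phi y=O(y^2).
$$

Because $|\phi|\le\sqrt\lambda+\sqrt\gamma|z|$, this implies $z=O(y)$. By the implicit function theorem $z$ is analytic in $y$, and $z\simeq-2\phi_0y/(\gamma-1)$ with $\phi_0=\pm\sqrt\lambda$. Therefore

$$
\Sigma_0\simeq\alpha\phi_0\frac{\gamma-3}{\gamma-1}y,\qquad \Sigma_1\simeq\alpha\phi_0\frac{1-3\gamma}{\gamma-1}y,\qquad L\simeq\frac{2\lambda(3-\gamma)(3\gamma-1)}{\kappa(\gamma-1)^2}y^2.\tag{17}
$$

Positivity of $\Sigma$ requires $1/3<\gamma<3$. To leading order $B^2$ and $(\dot b/b)^2$ are then proportional to $|y|\propto a^{-(1+w)}$, and $d\ln b/d\ln a\to(1-w)/2$. Hence $H\propto a^{-(1+w)/2}$ asymptotically.

**Result 1.** *The Lagrangian (16) has no radiation-filled FLRW solution. For $\gamma\notin\{1/3,1,3\}$ and any nonzero amount of a fluid with $|w|<1$, every flat expanding solution with $a\to\infty$ has $a\propto t^{2/(1+w)}$ asymptotically. Neither a Big Rip nor a Little Rip occurs.*

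### C. Recovering the Lagrangian from two fluids

We now reverse the map of Sec. II A. Take two barotropic fluids and a smooth one-parameter family of pairs of their states. Define $B=(n/\tilde n)^{1/3}$ and $N=h/\tilde h$. Define $\Sigma_0,\Sigma_1,r_0,r_1$ by (11) and (13), and put $L=2(W\tilde r_1-p)$. Then $\Sigma_0r_0=L/2-\rho$ and $\Sigma_1r_1=L/2+p$ hold identically. The question is whether these quantities come from some $F$.

Introduce

$$
c=\frac NB,\qquad \xi=\frac{\rho+p}{B^4},\qquad \zeta=\frac{\lambda-\kappa p}{B^4},\qquad J=\tilde r_1-c^2\tilde r_0,
$$

so that $\tilde r_0=\tilde\rho-3\xi/2c$ and $\tilde r_1=\tilde\rho-\xi/2c$. Equation (3) requires $D=B^4(\kappa c\tilde r_1+\zeta)$. We look for eigenvalues of $Q$ in the form $q_0=\sqrt D\,s^{-3/2}$ and $q_1=\sqrt D\,s^{1/2}$. Equations (6) and (7) require $q_1-q_0=\kappa\alpha(r_1-r_0)$ and $\Sigma_0-\Sigma_1=\alpha s(q_1-q_0)$, that is,

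$$
\left(s^{1/2}-s^{-3/2}\right)\sqrt{\kappa c\tilde r_1+\zeta}=\kappa\alpha J,\qquad c^{-1}-c=\kappa\alpha^2sJ.\tag{18}
$$

Fix $\gamma>0$ with $\gamma\ne1$, and let $\Lambda=1/(\kappa\alpha^2\gamma)$. For $\xi=0$, Eqs. (18) are solved by $c=s=1$. At $(\tilde\rho,\xi,\zeta)=(\Lambda,0,0)$, their Jacobian with respect to $(c,s)$ has modulus $4\sqrt{\kappa\Lambda}\,|1-1/\gamma|\neq0$. Near this point they therefore have an analytic solution $(c,s)$, with

$$
c=\mathcal C(\tilde\rho,\xi,\zeta),\qquad \mathcal C(\tilde\rho,0,\zeta)=1.\tag{19}
$$

Suppose that the family satisfies (19) and that $R=r_0+3r_1$ has nonvanishing derivative along it. Then $\phi=(q_0+3q_1)/4$ is a smooth function of $z$, which defines $F$. For this $F$, the matrix $Q$ has eigenvalues $q_0,q_1$, and the Lagrangian takes the value $L$.

It remains to check $\Sigma$. By (18), the eigenvalues computed from (5) have the correct difference, so they equal $\Sigma_0+\delta\Sigma$ and $\Sigma_1+\delta\Sigma$ for some $\delta\Sigma$. The chain rule gives $dL=\Sigma_0dr_0+3\Sigma_1dr_1+\delta\Sigma\,dR$. The right side of (14) vanishes because the auxiliary fluid is barotropic. Hence $\delta\Sigma\,dR=0$, and $\delta\Sigma=0$. We have proved the following.

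**Lemma.** *If a family of pairs of states satisfies (19) and $dR\neq0$, there is a smooth $F$, defined on the range of $R$, such that every Einstein–Euler solution whose states lie in the family gives a solution of the theory (1) through (11) and (12).*

If $B\to\infty$ and $(\tilde\rho,\xi,\zeta)\to(\Lambda,0,0)$ along the family, then $y\to0$, and the formulas above together with (7) give

$$
z\simeq\kappa\alpha\Lambda B^2,\qquad \phi\simeq\sqrt\gamma\,z,\qquad \phi\phi'\simeq\gamma z.\tag{20}
$$

## III. Determination of the auxiliary metric function

We prescribe, in turn, the Lagrangian, the expansion history and the auxiliary equation of state.

### A. First case: a given Lagrangian

Let $p=w\rho$ with $0\le w<1/3$. Assume that, for large $z$,

$$
\Delta>0,\qquad \Delta'\ \text{is bounded},\qquad \sigma(z)\equiv-\frac{z\Delta'}\Delta\ge\sigma_0>0.\tag{21}
$$

In particular, $\Delta$ decreases to zero. Integrating $[(\phi^2-\lambda)/z^2]'=-2\Delta/z^3$ gives

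$$
\phi^2=\lambda+\gamma z^2+\chi,\qquad \chi=2z^2\int_z^\infty\frac{\Delta(x)}{x^3}dx,\qquad 0<\chi<\Delta.\tag{22}
$$

We assume $\gamma>0$ and $\gamma\ne1$. These Lagrangians approach (16) at large curvature.

At large $z$ and small $\rho$, Eq. (8) forces $y$ to be small. Eliminating $\rho$ between (8) and (9), we get

$$
\Delta G+\lambda(G-1)=\frac{1-3w}{1+w}\,\phi ys\left[\phi\phi'(1-2y)+2\phi y-z\right].\tag{23}
$$

Put $\mu=(z^{-2},\chi z^{-2},\Delta z^{-2})$. Both $\phi/z$ and $\phi\phi'/z=\gamma+(\chi-\Delta)z^{-2}$ are analytic in $\mu$. After division by $z^2$, Eq. (23) is analytic in $(y,\mu)$. At the origin, its $y$-derivative is a nonzero multiple of $\sqrt\gamma(\gamma-1)$. It therefore has a unique small root. This root vanishes when the third component of $\mu$ does, so $y=\Delta z^{-2}Y(\mu)$ with $Y$ analytic.

It follows from (3), (7) and (8) that

$$
\frac{\Sigma_0}{\alpha\gamma z},\qquad \frac{\Sigma_1}{\alpha\gamma z},\qquad \frac{\kappa L}{2\gamma z^2},\qquad \frac{\kappa(1-3w)\rho}{4\Delta}
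$$

are analytic in $\mu$ and equal to one at $\mu=0$. Both $\mu$ and $z\mu'$ tend to zero, by (21) and $z\chi'=2(\chi-\Delta)$. So the logarithmic derivatives of these four ratios tend to zero as well. The auxiliary metric is thus fixed by the density:

$$
N^2\simeq B^2\simeq\alpha\gamma z,\qquad \Delta(z)\simeq\tfrac\kappa4(1-3w)\rho.\tag{24}
$$

The curvature grows as the matter dilutes. From $\rho\propto a^{-3(1+w)}$ and Eq. (15),

$$
\frac{d\ln a}{d\ln z}\simeq\frac\sigma{3(1+w)},\qquad \frac{d\ln b}{d\ln z}\simeq\frac\sigma{3(1+w)}+\frac12,\qquad \frac{\dot b}b\simeq\sqrt{\frac R{12}}.
$$

Consequently,

$$
H\simeq\frac{2\sigma}{2\sigma+3(1+w)}\sqrt{\frac R{12}},\qquad \tilde c_s^2\simeq\frac{2w\sigma+1+w}{2\sigma+3(1+w)}>0.\tag{25}
$$

Equation (15) is now a first-order equation for $z(t)$ that drives $z$ to infinity, and $a$ and $H$ diverge with it. The remaining time $\int d\ln b/(\dot b/b)$ is finite exactly when $\int^\infty\sigma z^{-3/2}dz$ converges. Since $\ln(1/\Delta)=\text{const}+\int^z\sigma\,d\ln z$, exchanging the order of integration gives the following criterion.

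**Result 2.** *Assume (21), with $\gamma>0$, $\gamma\neq1$ and $0\le w<1/3$. Expanding flat FLRW solutions with large $z$ and small $\rho$ exist, and all of them end in a rip. It is a Big Rip if*

$$
\int^\infty\frac{\ln\left(1/\Delta(z)\right)}{z^{3/2}}\,dz<\infty,\tag{26}
$$

*and a Little Rip otherwise.*

Explicit examples follow from $\kappa\beta F=\pm\sqrt{\lambda+\gamma z^2+\chi}-1-z$, for which $\Delta=\chi-z\chi'/2$.

- For $\chi=\chi_0z^{-m}$ with $m>0$, we have $\sigma=m$. The universe ends in a Big Rip with $a\propto(t_*-t)^{-2m/[3(1+w)]}$ asymptotically, which corresponds to $w_{\rm eff}=-1-(1+w)/m$.
- For $\chi=\chi_0\exp(-z^\nu)$, it ends in a Big Rip if $0<\nu<1/2$ and in a Little Rip if $\nu\ge1/2$.

In both examples $\chi_0>0$ may be arbitrarily small.

### B. Second case: a given expansion history

Let $a(t)$ be smooth for $t<t_*\le\infty$, with

$$
H>0,\qquad \dot H\ge\delta>0,\qquad H\to\infty\quad\text{as }t\to t_*.\tag{27}
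$$

This includes the late-time behavior of all three examples of [10], as well as singularities at finite $a$. We take dust, with $h=1$ and $n=\rho=\rho_0a^{-3}$, and fix $\gamma$ and $\Lambda$ as in Sec. II C.

Let $\eta=\int_t^{t_*}dt/a$, and let $\ell=a\eta$ be the radius of the event horizon. After $j$ further e-folds, $H^2$ has grown by at least $2\delta j$. Hence, at late times,

$$
H\ell\le\int_0^\infty\frac{e^{-j}\,dj}{\sqrt{1+2\delta j/H^2}}\le1-\frac\delta{2H^2}.\tag{28}
$$

It follows that $\ell\to0$ and $d\ln\ell/d\ln\eta=1-H\ell\in(0,1)$. The small quantity $\varepsilon=\rho\ell^4=\rho_0\ell\eta^3$ therefore satisfies

$$
\int_0^\eta\varepsilon\,\frac{d\eta}\eta\le\frac\varepsilon3,\qquad \varepsilon\le\frac\rho{H^4}=o(1-H\ell).\tag{29}
$$

Write $1/b=\eta x$, so that $B=1/(x\ell)$. With $\tilde H=\dot b/(Nb)$ and $N=cB$, the auxiliary Einstein equations are $\tilde\rho=3\tilde H^2$ and $d\tilde H/dt=-\tilde n/2$. These equations and (19) hold if

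$$
\tilde H=\sqrt{\frac\Lambda3}+\frac12\int_0^\eta\varepsilon x^3\frac{d\eta}\eta,\qquad x=\frac1\eta\int_0^\eta c\tilde H\,d\eta,\qquad c=\mathcal C\left(3\tilde H^2,\varepsilon x^4,\lambda\ell^4x^4\right).\tag{30}
$$

Equations (30) define a map on the continuous functions $x$ on $(0,\eta_1]$ with $|x-\sqrt{\Lambda/3}|\le\frac12\sqrt{\Lambda/3}$. By (19) and (29), the image differs from $\sqrt{\Lambda/3}$ by $O(\varepsilon)$, and the Lipschitz constant in the supremum norm is $O(\varepsilon(\eta_1))$. For small $\eta_1$ the map is a contraction. Its fixed point is smooth, because it solves a smooth system of differential equations.

At the fixed point, $x$ and $\tilde H$ equal $\sqrt{\Lambda/3}+O(\varepsilon)$, and $c=1+O(\varepsilon)$. By (30), their derivatives with respect to $\ln\eta$ are all $O(\varepsilon)$. From $R=B^2(c^2\tilde r_0+3\tilde r_1)$ we obtain

$$
R=\frac{12}{\ell^2}\left[1+O(\varepsilon)\right],\qquad \frac{d\ln R}{d\ln\eta}=-2(1-H\ell)+O(\varepsilon).\tag{31}
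$$

The last expression is negative at late times, by (29). Moreover, $d\tilde\rho=-3\tilde H\tilde n\,dt=\tilde h\,d\tilde n$, so the auxiliary fluid is barotropic. The Lemma therefore applies. The sound speed follows from $\tilde c_s^2=\frac13\,d\ln N/d\ln b$.

**Result 3.** *For every history obeying (27) and every $\rho_0>0$, there is a smooth $F$, defined for large $R$, for which $a(t)$ is an exact dust solution from some time until $t_*$. Along it, $R\simeq12/\ell^2$ and $\tilde c_s^2\simeq(1-H\ell)/3>0$.*

### C. Third case: a linear auxiliary equation of state

Fix $0<K<1/3$, and fix $\gamma$ and $\Lambda$ as before. Let the physical fluid have a smooth enthalpy $h>0$ and energy density $\rho=\int_0^nh\,dn$. Assume that, for some $C>0$ and as $n\to0$,

$$
0\le c_s^2\equiv\frac{d\ln h}{d\ln n}\le K-Cn,\qquad \Omega(n)\equiv\left(hn^{-K}\right)^{1/(1-3K)}\to\infty.\tag{32}
$$

Such a fluid has $0\le p\le K\rho$ and obeys all the standard energy conditions. Dust is an example. We require the auxiliary fluid to be

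$$
\tilde h=\tilde n^K,\qquad \tilde\rho=\Lambda+\frac{\tilde n^{1+K}}{1+K},\qquad \tilde p+\Lambda=K(\tilde\rho-\Lambda).\tag{33}
$$

**Construction of $F$.** The relations $B^3=n/\tilde n$ and $cB=h/\tilde h$ give $B=\Omega\,c^{-1/(1-3K)}$. Put $\xi_0=nh/\Omega^4$ and $\zeta_0=(\lambda-\kappa p)/\Omega^4$. The arguments of $\mathcal C$ are then

$$
(\xi,\zeta)=c^{4/(1-3K)}(\xi_0,\zeta_0),\qquad \tilde\rho=\Lambda+\frac\xi{(1+K)c}.
$$

By the implicit function theorem, Eq. (19) has a solution $c$ that is analytic in $(\xi_0,\zeta_0)$ and equals one at $\xi_0=0$.

Since $h$ is bounded, $\xi_0=o(n)$. The derivatives of $\xi_0$ and $\zeta_0$ with respect to $\ln n$ are $O(\xi_0)$ and $O(\Omega^{-4})$. Thus $N\simeq B\simeq\Omega$, $R\simeq4\Lambda\Omega^2$, and

$$
\frac{d\ln R}{d\ln n}=-\frac{2(K-c_s^2)}{1-3K}+o(n)<0,\qquad \frac{d\ln\tilde n}{d\ln n}\simeq\frac{1-3c_s^2}{1-3K}.\tag{34}
$$

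The Lemma now gives a function $F$, and Eq. (8) shows that its $\Delta$ tends to zero. Also $n$, $N$ and $B$ are smooth functions of $\tilde n$. Every Einstein–Euler solution for (33) with small $\tilde n$ is therefore a solution of this theory.

**Converse.** Consider any solution of the theory with large $z$, small $n$, and $Q=\phi(I+Y)$, where $Y$ is small in the rest frame of the fluid. Equations (3)–(5) give

$$
\kappa T=A_0I+A_1(I+Y)^{-1}+A_2Y,\qquad A_1=\frac{D(z-\phi)}\phi,\qquad A_2=\tfrac14D\phi(\phi'-1)\operatorname{tr}Q^{-1},
$$

with $A_0$ a scalar. So $Y$ commutes with $T$. It preserves $v$ and its orthogonal complement, where it is symmetric.

By (20), $A_1$ and $A_2$ are $O(z^2)$, while $A_2-A_1=z^2[\sqrt\gamma(\gamma-1)+o(1)+O(|Y|)]$. The function $x\mapsto A_1/(1+x)+A_2x$ is therefore injective on a fixed interval around zero. The three spatial eigenvalues of $Y$ have the same image, so they coincide. This proves (6).

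At fixed $z$, Eq. (9) then determines $y$ as a function of $n$, with $dy/dn=O(h/z^2)$. The $n$-derivative of the left side of (8) is $O(hy^2/z^2)$, whereas that of the right side is at least $\kappa h(1-3K)/4$. Hence each $z$ admits at most one state, namely the one constructed above. In this regime the theory is exactly equivalent to the Einstein–Euler system (33), without any symmetry. We may therefore measure perturbations in the variables $(u,\tilde n,\tilde v)$.

**Perturbations.** We use the stability theorem of [19,20] in the form given in Theorem 1.3 and Sec. 3 of [21]. Write

$$
u=\tau^{-2}\hat u,\qquad \tilde v^\mu=\tau\hat v^\mu,\qquad \tilde n=\tau^3e^\psi,
$$

where $\tau\in(0,1]$ decreases toward the future, and let $k\ge4$. Take expanding flat FLRW data of small density on the torus $\mathbb T^3$ at $\tau=1$, normalized as in [21]. Consider smooth data that satisfy the constraints and the gauge condition of [21]. Suppose that they are sufficiently close to the FLRW data, in $H^{k+1}$ for $\hat u$ and in $H^k$ for $\partial_\tau\hat u$, $\psi$ and $\hat v_i$. The theorem states that:

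1. The solution exists on $(0,1]\times\mathbb T^3$, and $\psi$ stays within a fixed distance of its initial FLRW value.
2. The metric $\hat u$ extends to $\tau=0$ as a $C^1$ Lorentzian metric, with $\hat u^{00}=-\Lambda/3$ and $\hat u^{0i}=0$ there.
3. As $\tau\to0$, $\psi$ converges and $\hat v_i\to0$ in $H^{k-1}\subset C^1$.

In particular, $\tilde n$ stays small, so the equivalence holds for the whole future. The Euler equations read

$$
\hat\nabla_\mu(e^\psi\hat v^\mu)=0,\qquad \hat v^\mu\hat\nabla_\mu\hat v_i+K(\delta^\mu_i+\hat v^\mu\hat v_i)\partial_\mu\psi=\frac{1-3K}\tau\,\hat v^0\hat v_i.\tag{35}
$$

As $\tau\to0$, we have $\hat v^0\to-\sqrt{\Lambda/3}$, and the matrix multiplying $(\partial_\tau\psi,\partial_\tau\hat v_i)$ tends to $-\sqrt{\Lambda/3}\,I$. All other terms on the left are bounded. Multiplying (35) by $\tau$ shows that $\tau\partial_\tau\psi$ and $\tau\partial_\tau\hat v_i$ tend to zero uniformly. Hence $\tilde v^\mu\partial_\mu\ln\tilde n\to-\sqrt{3\Lambda}$, and the auxiliary shear tends to zero.

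We now return to the physical metric. The expansion of the fluid is $\theta=-v^\mu\partial_\mu\ln n$, with $v=N\tilde v$. Equation (34) gives, uniformly in space,

$$
\theta\simeq\sqrt{3\Lambda}\;\frac{1-3K}{1-3c_s^2}\;\Omega(n).\tag{36}
$$

The two metrics are conformal on the space orthogonal to $v$. So the physical shear is $N$ times the auxiliary shear, and it is $o(\theta)$. Finally, proper time along a fluid worldline obeys $dt=-dn/(n\theta)$.

**Result 4.** *For every $K\in(0,1/3)$ and every fluid obeying (32), there is a smooth $F$, defined for large $R$, whose low-density expanding flat FLRW solution is a nonlinearly stable rip. For all sufficiently small perturbations of the data, with no symmetry, the local scale factor $n^{-1/3}$ and the expansion $\theta$ diverge along every fluid worldline, and the ratio of shear to expansion tends to zero. The divergence occurs in finite proper time if and only if*

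$$
\int_0\frac{dn}{n\,\Omega(n)}<\infty.\tag{37}
$$

For dust, $\Omega=n^{-K/(1-3K)}$. Integrating (36), every worldline ends at a finite proper time $t_*$, near which

$$
n^{-1/3}\propto(t_*-t)^{-(1-3K)/3K},\qquad w_{\rm eff}=-\frac{1-K}{1-3K}.\tag{38}
$$

The stability window $0<K<1/3$ thus covers exactly the whole phantom range $w_{\rm eff}<-1$. Equation (38) agrees with the first case, where $\tilde c_s^2\to1/(2m+3)$ for dust.

The end point is a true curvature singularity of $g$. Dust worldlines are geodesics, and the volume spanned by their Jacobi fields is proportional to $1/n$. This volume could not diverge in finite proper time if the tidal tensor stayed bounded in a parallel frame.

For a Little Rip, take $h=n^K[\ln(1/n)]^{\nu(1-3K)}$. This fluid obeys (32), with $\Omega=[\ln(1/n)]^\nu$. By (37), the stable end state is a Little Rip for $0<\nu\le1$ and a Big Rip for $\nu>1$.

## IV. Conclusion

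We have studied Born–Infeld-$f(R)$ gravity, with the function inside the determinant, in the presence of matter and without the conformal ansatz. For the Lagrangian of [10], the auxiliary metric function is arbitrary in vacuum. Apart from three values of $\gamma$ that we have not treated, any amount of a fluid with $|w|<1$ removes the rips.

In the first case, Eq. (21), a correction that vanishes at large curvature makes the density determine the auxiliary function. Ordinary matter then drives a rip, whose type is decided by (26). In the second case, Eq. (27), the phantom histories that had been obtained in vacuum become exact dust solutions. In the third case, Eq. (33), Big Rips and Little Rips arise from open sets of initial data without symmetry. Dust alone gives a stable Big Rip for every $w_{\rm eff}<-1$.

These results concern the late universe and fix $F$ only at large curvature. We have not joined them to a standard matter era, in which $R$ decreases rather than grows. Nonlinear stability is proved for the Lagrangians of the third case. The dust-driven Little Rips of the first two cases have a positive squared sound speed, but their nonlinear stability remains open.
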